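\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bs{^{\bigstar}}
\def\bu{^{\bullet}}
\def\HR{\hat R}
\def\p{\mathfrak p}

\begin{document}
\large

\title{NE closure and F--rationality without test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Rings in this note are commutative and Noetherian, of prime characteristic $p$.
Such a ring is {\it F--rational} \cite{FW} when its parameter ideals are closed
under the tight closure operation of M.~Hochster and C.~Huneke \cite{HHjams}.
For an equidimensional local quotient of a Cohen--Macaulay ring, it is enough
to check one system of parameters, \cite[Theorem 4.2]{HHbasec}. To dispense with
equidimensionality, A.~K.~Singh introduced {\it NE closure}, and proved that an
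excellent local ring is F--rational exactly when one of its systems of
parameters generates an NE--closed ideal, \cite[Theorem 5.4]{Si}. We give a
short proof of all five assertions of that theorem.

\medskip

The difficulty lies in capturing colons. If $R$ is complete, it is finite over a
power series ring $A$, and some nonzero $c \in A$ multiplies $R$ into a free
$A$--module. Colon capturing then follows by an argument of Hochster and Huneke.
If $R$ is not complete, this produces a multiplier in $\HR$, whereas one is
needed in $R$. Singh overcomes this with a theory of NE--test elements, which
rests on the existence of completely stable weak test elements,
\cite[Theorem 6.1]{HHbasec}, and so on the $\Gamma$--construction. Alternatively,
one can reduce to domains and use either Kawasaki's theorem that excellent local
rings are quotients of Cohen--Macaulay rings \cite{Ka}, or the uniform
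annihilators of local cohomology and of parameter colons, which come from local
duality, see \cite{HHbig, Zh, DJ}.

\medskip

Our observation is that the multiplier can be chosen in $R$ from the outset.
Once the permissible multipliers from $R$ are inverted, $\HR$ becomes flat over
$A$. A map from a finitely presented module to a flat module factors through a
free one, and it remains only to clear denominators. This is Lemma \ref{factor}.
It uses only textbook commutative algebra, and takes the place of test elements,
Macaulayfication and duality. No reduction to domains is needed, nor any
comparison of closures in $R$ and $\HR$. The steps after the lemma are known, but
we write them out, so that the proof quotes no theorem about tight closure.

\medskip

The last section is not needed for this proof. There we recover and extend the
theorems of \cite[\S 3]{Si}. These are partial results on Hochster's question,
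recorded in \cite[\S 1]{Si}, of whether one tightly closed ideal generated by a
system of parameters forces a local ring to be equidimensional. We end with an
example, which we have not found in the literature, showing that the answer in
general is negative.

\section{Notation and terminology}

Let $(R,m)$ be a local ring with completion $\HR$. We write $q=p^e$, and
$I^{[q]}$ for the ideal generated by the $q\,$th powers of the elements of $I$.
Following \cite{Si}, a prime $P$ is {\it absolutely minimal}\/ if
$\dim R/P=\dim R$. Let $R^{\circ}$ be the set of elements lying in no minimal
prime, and $R\bu$ the set of those lying in no absolutely minimal prime. Both
are multiplicatively closed. The {\it NE closure}\/ of $I$ is the ideal
$$
I\bs=\{u \in R : \text{for some } c \in R\bu,\ cu^q \in I^{[q]}
\text{ for all } q \gg 0\}.
$$
Using $R^{\circ}$ in place of $R\bu$ gives the {\it tight closure}\/ $I^*$. Thus
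$I \subseteq I^* \subseteq I\bs$, and $I^*=I\bs$ if $R$ is equidimensional.

\medskip

A {\it parameter ideal}\/ is a proper ideal generated by a sequence which is part
of a system of parameters in $R_P$ for each prime $P$ containing it, and $R$ is
{\it F--rational}\/ if all such ideals are tightly closed. Every parameter ideal
is generated by part of a system of parameters of $R$, and every full system of
parameters generates a parameter ideal.

\medskip

These are the standard facts that we shall use.

\begin{thm}\label{standard}
\

\noindent $(1)$\quad If $x_1,\dots,x_n$ is a system of parameters of $R$, then
$\HR$ has a coefficient field $K$, and is module--finite over the power series
subring $K[[x_1,\dots,x_n]]$.

\noindent $(2)$\quad The completion of a universally catenary local domain is
equidimensional.

\noindent $(3)$\quad Let $A \to B$ be a local homomorphism with closed fiber $C$.
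If it is flat and $A$ and $C$ are Cohen--Macaulay, then $B$ is Cohen--Macaulay.
If $A$ is regular, $B$ is Cohen--Macaulay and $\dim B=\dim A+\dim C$, then it is
flat.

\noindent $(4)$\quad Any homomorphism from a finitely presented module to a flat
module factors through a free module of finite rank.
\end{thm}

\begin{proof}
For (1) see \cite[\S\S 28--29]{Ma}. Statement (2) is Ratliff's theorem,
\cite[Theorem 31.7]{Ma}, and (3) is \cite[Corollary to Theorem 23.3, and
Theorem 23.1]{Ma}. Statement (4) is the equational criterion for flatness,
see \cite[Th\'eor\`eme I.1.2]{La}.
\end{proof}

\section{Main results}

\begin{lem}\label{factor}
Let $R$ be an excellent local ring with a system of parameters $x_1,\dots,x_n$,
and let $A=K[[x_1,\dots,x_n]] \subseteq \HR$, where $K$ is a coefficient field.
Then there are $A$--linear maps
$$
\HR \xrightarrow{\ \alpha\ } A^t \xrightarrow{\ \beta\ } \HR
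$$
whose composition is multiplication by an element $c$ of $R\bu$.
\end{lem}

\begin{proof}
Put $W=R\bu$. We first check that $W^{-1}\HR$ is flat over $A$. Let $Q$ be a
prime of $\HR$ disjoint from $W$, and set $P=Q \cap R$ and $\p=Q \cap A$. By
prime avoidance $P$ is absolutely minimal, so $R_P$ is Artinian. The map
$R_P \to \HR_Q$ is flat, and its closed fiber is regular by excellence. Hence
$\HR_Q$ is Cohen--Macaulay. The ideal $P\HR_Q$ is nilpotent, and the catenary ring
$\HR/P\HR$ is equidimensional of dimension $n$ by Theorem \ref{standard} (2).
Therefore
$$
\dim \HR_Q=n-\dim \HR/Q=n-\dim A/\p=\dim A_{\p}.
$$
The fibers of the finite map $A \to \HR$ have dimension zero, so $\HR_Q$ is flat
over $A_{\p}$ by Theorem \ref{standard} (3), as required.

\medskip

By Theorem \ref{standard} (4), the localization map
$\iota:\HR \to W^{-1}\HR$ equals $\gamma\alpha$ for some $A$--linear maps
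$\alpha:\HR \to A^t$ and $\gamma:A^t \to W^{-1}\HR$. Clearing denominators on a
basis of $A^t$, we get $w\gamma=\iota\delta$ with $w \in W$ and
$\delta:A^t \to \HR$. Then $\delta\alpha-w$ takes its values in the finitely
generated ideal $\ker\iota$, which is killed by some $w' \in W$. Take
$\beta=w'\delta$ and $c=w'w$.
\end{proof}

\begin{thm}[Singh]\label{main}
Let $(R,m)$ be an excellent local ring of characteristic $p$, let
$x_1,\dots,x_n$ be a system of parameters, and put $I_k=(x_1,\dots,x_k)$. The
following hold, where $0 \le k<n$.

\noindent $(1)$\quad $I_k:x_{k+1} \subseteq I_k\bs$.

\noindent $(2)$\quad $I_k\bs:x_{k+1}=I_k\bs$.

\noindent $(3)$\quad If $I_{k+1}$ is NE--closed, so is $I_k$.

\noindent $(4)$\quad If $I_{n-1}$ is NE--closed, then $R$ is Cohen--Macaulay.

\noindent $(5)$\quad $I_n$ is NE--closed if and only if $R$ is F--rational.
\end{thm}

\begin{proof}
(1) and (2)\quad Take $\alpha$, $\beta$ and $c$ from Lemma \ref{factor}. If
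$ux_{k+1} \in I_k\bs$, there is $d \in R\bu$ with
$du^qx_{k+1}^q \in I_k^{[q]}$ for $q \gg 0$. Apply $\alpha$. Since
$x_1^q,\dots,x_{k+1}^q$ is a regular sequence in $A$, we obtain
$\alpha(du^q) \in (x_1^q,\dots,x_k^q)A^t$. Applying $\beta$ now gives
$$
cdu^q \in I_k^{[q]}\HR \cap R=I_k^{[q]} \qquad \text{for } q \gg 0.
$$
As $cd \in R\bu$, we have $u \in I_k\bs$. This proves (2), which implies (1).

\medskip

(3)\quad We have $I_k\bs \subseteq I_{k+1}\bs=I_k+x_{k+1}R$, so
$I_k\bs=I_k+x_{k+1}I_k\bs$ by (2). Nakayama's lemma gives $I_k\bs=I_k$.

\medskip

(4)\quad By (3), each $I_k$ with $k<n$ is NE--closed. Then (1) says that
$x_1,\dots,x_n$ is a regular sequence.

\medskip

(5)\quad Suppose $I_n$ is NE--closed. Then $R$ is Cohen--Macaulay, by (3) and (4)
if $n>0$ and trivially if $n=0$. Let $F$ be the Frobenius action on $H=H^n_m(R)$,
and consider the submodule
$$
N=\{\eta \in H : \text{for some } d \in R\bu,\ dF^e(\eta)=0
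\text{ for all } e \gg 0\}.
$$
Let $J$ be generated by any system of parameters $y_1,\dots,y_n$, so that
$H=\varinjlim R/(y_1^j,\dots,y_n^j)$. Because the $y_i$ form a regular sequence,
each term of this limit embeds in $H$, and the image of $R/J$ is $0:_HJ$. The map
$F^e$ takes the class of $u+J$ to that of $u^q+J^{[q]}$. Consequently
$$
J\bs/J \cong 0:_NJ.
$$
Every element of $N$ is killed by a power of $J$, so $J$ is NE--closed if and
only if $N=0$. This condition does not involve $J$. Since $I_n$ is NE--closed, so
is every such $J$, and by (3) so is every ideal generated by part of a system of
parameters. In particular, parameter ideals are tightly closed.

\medskip

Conversely, suppose $R$ is F--rational. Then $0^*=0$, so $R$ is reduced. If
$b \in m$ is a nonzerodivisor and $a/b$ is integral over $R$, some nonzerodivisor
multiplies $R[a/b]$ into $R$, whence $a \in (b)^*=(b)$. So the local ring $R$ is
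normal, and therefore a domain. It follows that $I_n\bs=I_n^*=I_n$.
\end{proof}

\begin{rem}
Given the maps $\alpha$ and $\beta$, the arguments for (1)--(4) are the ones used
for complete rings in \cite[Proposition 4.2]{Si}, which follow
\cite[Theorem 4.3]{HHbasec}. The passage from one system of parameters to all of
them in a Cohen--Macaulay ring is due to Fedder and Watanabe,
\cite[Proposition 2.2]{FW}, and we have given it in the language of \cite{Sm}.
The normality argument is from \cite[\S 5]{HHjams}. For axiomatic versions of
these steps, see \cite[\S 4]{JR}.
\end{rem}

\begin{rem}
Excellence was needed only to know that, for each absolutely minimal prime $P$,
the ring $\HR/P\HR$ is equidimensional and the formal fiber over $P$ is
Cohen--Macaulay. Theorem \ref{main} therefore holds under these two hypotheses.
For a local domain, the same hypotheses characterize the existence of a uniform
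annihilator of local cohomology, \cite[\S 4]{DJ}. Uniform annihilators are the
closest precedent we know for Lemma \ref{factor}. They give more, namely one
multiplier for all systems of parameters, but the theorem requires only a
multiplier for the powers of a fixed system.
\end{rem}

\section{Tightly closed parameter ideals}

Here we use three basic properties of tight closure from \cite{HHjams}: ideals of
regular rings are tightly closed (Theorem 4.4), tight closure is contained in
integral closure (Theorem 5.2), and $u \in I^*$ if and only if this holds modulo
each minimal prime (Proposition 6.25).

\begin{thm}\label{special}
Let $(R,m)$ be a local ring which is not equidimensional. Let $P$ be the
intersection of its absolutely minimal primes, and $Q$ the intersection of its
other minimal primes. An ideal $I$ generated by a system of parameters fails to
be tightly closed in each of the following cases:

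\noindent $(1)$\quad $I \subseteq mI\bs+P+Q$;

\noindent $(2)$\quad $R$ is excellent and $R/Q$ is a discrete valuation ring.
\end{thm}

\begin{proof}
Assume $I=I^*$. Working modulo each minimal prime, we see that
\begin{equation}
I\bs \cap (I+Q) \subseteq I^*=I. \tag{$\dagger$}
\end{equation}

(1)\quad Put $L=mI\bs+P$. Since $PQ$ is nilpotent and $Q$ meets $R\bu$, we have
$P \subseteq 0\bs$, and so $L \subseteq I\bs$.

We claim that $I \cap L \subseteq mI$. If not, $I$ is generated by a system of
parameters $x_1,\dots,x_n$ with $x_1 \in L$. Choose a prime $\p \neq m$ containing
$P+(x_2,\dots,x_n)$, and a valuation $v$ whose valuation ring dominates $R/\p$.
The image of $I$ in $R/\p$ is generated by the nonzero element $x_1$. As $\p$
contains an absolutely minimal prime, the image of $I\bs$ is integral over that
of $I$. Thus elements of $I\bs$ have value at least $v(x_1)$, and elements of $L$
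have value greater than $v(x_1)$. This contradicts $x_1 \in L$.

If $I \subseteq L+Q$, then $(\dagger)$ gives
$I \subseteq (I \cap L)+Q \subseteq mI+Q$, and so $I \subseteq Q$ by Nakayama's
lemma. Then $m$ is a minimal prime and $R$ is equidimensional, a contradiction.

\medskip

(2)\quad Let $V=R/Q$. We have $IV \subseteq I\bs V$, while
$IV \not\subseteq mI\bs V$ by (1). In a discrete valuation ring this forces
$IV=I\bs V$. Hence $I\bs \subseteq I+Q$, and $I\bs=I$ by $(\dagger)$. By Theorem
\ref{main}, $R$ is Cohen--Macaulay and so equidimensional, a contradiction.
\end{proof}

\begin{rem}
Part (1) contains \cite[Theorem 3.2]{Si}, and part (2) contains
\cite[Theorem 3.6]{Si} with its Cohen--Macaulay hypothesis removed. For the
non--equidimensional graded rings of \cite[Theorem 3.9]{Si}, apply (2) after
localizing at the homogeneous maximal ideal $m$. A tightly closed $m$--primary
ideal stays tightly closed there, since its Frobenius powers are contracted from
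$R_m$ and every minimal prime lies in $m$.
\end{rem}

Finally, NE closure cannot be replaced by tight closure in Theorem
\ref{main} (5), even for reduced complete rings.

\begin{ex}
Let $K$ be any field of characteristic $p$, and let $T=K[[X_1,X_2,X_3]]$ and
$S=K[[s,t]]$. Put $g=s^3+t^3$, and consider the elements
$$
x_1=(X_1,s^4), \quad x_2=(X_2,s^2t^2), \quad x_3=(X_3,t^4),
$$
$$
y_1=(0,sg), \quad y_2=(0,tg)
$$
of $T \times S$. Embed $T$ in $T \times S$ by $X_i \mapsto x_i$. The identities
$$
y_1^2=x_1y_1+x_2y_2, \quad y_1y_2=x_3y_1+x_1y_2, \quad y_2^2=x_2y_1+x_3y_2
$$
show that $R=T+Ty_1+Ty_2$ is a subring of $T \times S$, and that
$I=(x_1,x_2,x_3)R$ contains $(y_1,y_2)^2$. Thus $R$ is a reduced complete local
ring of dimension three, with system of parameters $x_1,x_2,x_3$.

\medskip

The kernels $P$ and $Q$ of the projections $R \to T$ and $R \to S$ are primes with
$P \cap Q=0$. Since $y_1 \in P \setminus Q$ and $x_1x_3-x_2^2 \in Q \setminus P$,
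they are the two minimal primes of $R$. The ring $R/Q$ is module--finite over
$K[[s^4,s^2t^2,t^4]]$ and so has dimension two. Hence $R$ is not
equidimensional, and in particular it is not F--rational.

\medskip

Nevertheless $I$ is tightly closed. The elements $1,y_1,y_2$ span $R/I$ over $K$.
Their images in $S/IS=S/(s^4,s^2t^2,t^4)$ are $1,st^3,s^3t$, which are linearly
independent, so $R/I \to S/IS$ is injective. Elements of $R^{\circ}$ lie outside
$Q$, and therefore $I^*$ maps into $(IS)^*$, which equals $IS$ because $S$ is
regular. We conclude that $I^*=I$.
\end{ex}

\end{document}
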